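# Tau Neutrinos in Starting Tracks: Signals of $\nu_\tau$ Appearance for Arbitrary Neutrino Fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The appearance of high energy tau neutrinos can be tested with muons and hadronic showers without a model of the neutrino flux. We divide the tracks that start in a neutrino telescope into a soft-muon class and a hard-muon class, and weight each class with the response of the other. For a factorized charged-current cross section, the ratio of the weighted rates is exactly one for every muon neutrino spectrum. It exceeds one whenever any tau neutrino flux is present above threshold. The result allows for finite energy resolution, and it does not depend on the flavor content at the source, on propagation through the Earth or on the atmospheric flux. With ideal resolution and equal $\nu_\mu$ and $\nu_\tau$ fluxes, the ratio is 1.42 for an $E^{-2}$ spectrum and 1.36 for $E^{-3}$. We also show that, for general structure functions and unknown antineutrino fractions, starting tracks determine the tau neutrino spectrum itself. We give the event weights that reconstruct it.

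## I. INTRODUCTION

The extragalactic neutrino flux discovered by IceCube [1] contains tau neutrinos. Seven candidates, identified through the separate showers from tau production and decay, exclude their absence at $5\sigma$ [2]. Such events are rare, so measurements of the flavor composition combine them with much larger samples of showers and muons [3,4]. These fits assume one spectral shape, a single or broken power law, for all three flavors. A wrong shape can bias the result [3].

Dutta, Reno and Sarcevic [5] proposed detecting $\nu_\tau$ appearance by comparing shower and muon rates. For seven model fluxes with $\nu_e:\nu_\mu:\nu_\tau=1:2:0$ at the source, they found that oscillations raise the shower-to-muon ratio by a factor $R\gtrsim2.4$. Measuring $R$ requires a theoretical no-oscillation flux. Their more model independent version of the test requires, at its lower thresholds, that the spectra first be sorted into steep and flat ones.

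More information is available when the shower and the muon are measured in the same event, a starting track. The decay $\tau\to\mu\nu\bar\nu$ was proposed long ago as a $\nu_\tau$ signal in beam dumps [6], and later for telescopes [7]. Alikhanov and Paschos [8] computed the distribution in visible inelasticity and found an excess of soft muons. They noted that the flux drops out of this distribution under three conditions: Bjorken scaling holds, the resolution is perfect, and events are selected by true neutrino energy. IceCube has since measured inelasticities [9].

The closest work is that of Wen, Argüelles and Palomares-Ruiz [10], who showed that existing starting tracks give a competitive sensitivity to the $\nu_\tau/\nu_\mu$ ratio. Their analysis bins in true neutrino energy and fits a power law with a free index.

In this paper we remove the flux model altogether, and use only measured quantities. We obtain two results that we have not found in earlier work:

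1. A ratio of weighted event rates that equals one for all fluxes without tau neutrinos, and exceeds one for all fluxes with them.
2. An exact reconstruction of the $\nu_\tau$ spectrum in the presence of arbitrary $\nu_\mu$ and $\bar\nu_\mu$ spectra.

We borrow two ideas. Organizing the cross section at fixed hadronic energy is the basis of the low-$\nu$ method [11]. Cancelling an unknown input by filtering each of two channels with the response of the other is known in signal processing [12].

In the next section we specify the fluxes. We derive the starting track rate in Section III, and the signals of $\nu_\tau$ appearance in Section IV.

## II. HIGH ENERGY NEUTRINO FLUXES

We denote by $F_\mu^\pm(E_\nu)$ and $F_\tau^\pm(E_\nu)$ the fluxes of neutrinos ($+$) and antineutrinos ($-$) at the detector, integrated over any chosen part of the sky. We write $F_\alpha=F_\alpha^++F_\alpha^-$. We require only that the fluxes be nonnegative and that the rates below be finite.

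The fluxes therefore include the atmospheric background and any point sources. They also include attenuation, tau neutrino regeneration [5,13] and secondary neutrinos. No transport equation has to be solved. Above a TeV, oscillations in the Earth are negligible [5], so propagation does not create tau neutrinos from other flavors.

The shower-to-muon ratio cannot be used for so wide a class of fluxes. Consider a horizontal flux concentrated just above the common shower and muon threshold. All $\nu_e$ charged-current showers are counted. The fraction of neutral-current and $\nu_\tau$ showers above threshold tends to zero, and so does the ratio of $\nu_\tau$-induced to $\nu_\mu$-induced muons.

Oscillations then leave the shower rate unchanged and halve the muon rate. Thus $R\to2$, the value that oscillations into sterile neutrinos would also give. Moreover, if the source composition is unknown, an excess of showers can always be attributed to $\nu_e$.

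## III. TAU NEUTRINO INTERACTIONS IN THE DETECTOR

Let a charged-current interaction produce hadrons of energy $h$ and a lepton of energy $\ell$, with $E_\nu=h+\ell$ and $r=\ell/E_\nu$. We neglect lepton masses, terms of order $M/E_\nu$ and electroweak corrections. The cross section is the same for both flavors,

$$
\frac{d^2\sigma^\pm}{dx_B\,dh}=\frac{G_F^2M}{2\pi}\left(\frac{M_W^2}{M_W^2+Q^2}\right)^2\left[(1+r^2)F_2-(1-r)^2F_L\pm(1-r^2)x_BF_3\right].\tag{1}
$$

Since $Q^2=2Mx_Bh$, the propagator and the structure functions do not depend on $E_\nu$ at fixed $h$. Integrating over $x_B$ gives, to all orders in QCD,

$$
K^\pm(h,\ell)\equiv\frac{d\sigma^\pm}{dh}=A_0^\pm(h)+A_1^\pm(h)\,r+A_2^\pm(h)\,r^2 .\tag{2}
$$

As in Ref. [5], we take the tau to decay promptly and without energy loss, as is appropriate below about a PeV. Muons from sources other than the lepton vertex are deferred to Section IV D. The expected number of starting tracks per unit hadronic energy $h$ and muon energy $m$ is

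$$
n(h,m)=\mathcal N\sum_\pm\left[K^\pm(h,m)F_\mu^\pm(h+m)+B\int_m^\infty\frac{d\ell}{\ell}\,f\!\left(\frac m\ell\right)K^\pm(h,\ell)F_\tau^\pm(h+\ell)\right].\tag{3}
$$

Here $\mathcal N$ is the number of target nucleons times the live time, and $B=0.174$ is the muonic branching fraction. The decay distribution is (Appendix A)

$$
f(z)=\tfrac43(1-z^3),\qquad 0\le z\le1 .\tag{4}
$$

We define the visible energy $E=h+m$ and the visible inelasticity $y=h/E$.

In Sections IV A and IV B we take the cross section, averaged over neutrinos and antineutrinos, to have the factorized form

$$
K=H(h)\,k(h/E_\nu),\qquad k(y)=c_0+c_1(1-y)+c_2(1-y)^2 ,\tag{5}
$$

with constants $c_0>0$, $c_1\ge0$ and $0\le c_2\le c_0$. The positive function $H$ is otherwise unrestricted, so the $W$ propagator and scaling violations are retained. At leading order, with equal neutrino and antineutrino fluxes, Eq. (5) is exact with $k=1+(1-y)^2$. We dispense with Eq. (5) in Section IV C.

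The rate now becomes

$$
n=\mathcal N H(h)\,k(y)\,\Phi(E,y),\qquad \Phi(E,y)=F_\mu(E)+B\int_E^\infty dE_\nu\,F_\tau(E_\nu)\,L(y),\tag{6}
$$

where, with $\ell=E_\nu-yE$,

$$
k(y)L(y)=\left(\frac{c_0}{\ell}+\frac{c_1}{E_\nu}+\frac{c_2\,\ell}{E_\nu^2}\right)f\!\left(\frac{E-yE}{E_\nu-yE}\right).\tag{7}
$$

The $\nu_\mu$ term in $\Phi$ does not depend on $y$. To find the behavior of the $\nu_\tau$ term, fix $E<E_\nu$ and increase $y$. Then $\ell$ decreases, and the first factor in Eq. (7) increases strictly, because its derivative in $\ell$ is $-c_0/\ell^2+c_2/E_\nu^2<0$. The argument of $f$ decreases, so $f$ increases as well. Since $k$ is nonincreasing,

$$
\frac{L(y)}{L(y')}>\frac{k(y')}{k(y)}\ge1\qquad\text{for }y>y'.\tag{8}
$$

This holds for each $E_\nu$ separately. Consequently $\Phi(E,y)$ is strictly increasing in $y$ if there is any tau neutrino flux above $E$, and is constant in $y$ otherwise.

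## IV. DETECTION OF $\nu_\tau$ APPEARANCE

With perfect resolution one could test Eq. (8) directly, at fixed $E$. In practice the muon energy is poorly measured. A bin in measured energy mixes true energies in a way that depends on $y$, which brings the spectrum back. We therefore use the muon energy only to classify events.

### A. Weighted Event Rates

We define a soft-muon class $a$ and a hard-muon class $b$. They are disjoint and need not contain all events. Let $\pi_a(y)$ and $\pi_b(y)$ be the probabilities that a track with true visible inelasticity $y$ is assigned to them. We assume that these depend only on $y$, and that

$$
D(y,y')\equiv\pi_a(y)\pi_b(y')-\pi_a(y')\pi_b(y)\ge0\qquad\text{for }y>y',\tag{9}
$$

with $D$ not zero almost everywhere. Cuts on the measured ratio $m/h$ satisfy Eq. (9) for a log-normal muon energy error of any width. For now we take $h$ to be measured exactly. Appendix B treats errors in both energies.

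Choose a function $g(h)$ that vanishes below some $h_0$ and is positive above it. Events in the two classes receive the weights

$$
w_a(h)=\frac1{H(h)}\int_0^1dy'\,k(y')\pi_b(y')\,g(y'h),\qquad
w_b(h)=\frac1{H(h)}\int_0^1dy'\,k(y')\pi_a(y')\,g(y'h).\tag{10}
$$

The weights are nonnegative and contain no flux. For $H\propto h^{-\delta}$ with $\delta<1$, the choice $g=H\,\Theta(h-h_0)$ makes them bounded.

Let $N_a$ and $N_b$ be the expected sums of the weights in the two classes. We insert Eq. (6), use $dh\,dm=E\,dE\,dy$, and exchange the names $y$ and $y'$ in $N_b$. This gives

$$
\begin{Bmatrix}N_a\\N_b\end{Bmatrix}=\mathcal N\int E\,dE\int_0^1\!dy\int_0^1\!dy'\,k(y)k(y')\,\pi_a(y)\pi_b(y')\,g(yy'E)\begin{Bmatrix}\Phi(E,y)\\\Phi(E,y')\end{Bmatrix}.\tag{11}
$$

Subtracting, and folding the region $y<y'$ onto $y>y'$, we find

$$
N_a-N_b=\mathcal N\int E\,dE\iint_{y>y'}dy\,dy'\,k(y)k(y')\,g(yy'E)\,D(y,y')\left[\Phi(E,y)-\Phi(E,y')\right].\tag{12}
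$$

The muon neutrino flux has cancelled at every energy. By Eqs. (8) and (9), every remaining factor is nonnegative.

Let $E_{\rm th}$ be the energy above which $g(yy'E)D(y,y')$ is positive on a set of nonzero area. For the sharp cuts $y>0.9$ and $y<0.5$, for example, $E_{\rm th}=2h_0$. If there is tau neutrino flux above $E_{\rm th}$, the last factor in Eq. (12) is strictly positive for an interval of $E$ just above $E_{\rm th}$. We arrive at our main result,

$$
\mathcal R\equiv\frac{N_a}{N_b}\;\begin{cases}=1&\text{if }F_\tau=0\text{ above }E_{\rm th},\\>1&\text{otherwise,}\end{cases}\tag{13}
$$

for all fluxes with $N_b>0$. Unlike $R$, the ratio $\mathcal R$ needs no predicted no-oscillation rate. Disappearance of muon neutrinos leaves it equal to one.

Because the weights are positive, errors in the modelling are not amplified. Suppose that the true $\nu_\mu$ rate in each class, at each $(E,y)$, differs from the modelled one by a common function of $E$ times a factor between $e^{-\epsilon}$ and $e^{\epsilon}$. The common function can be absorbed in $F_\mu$. Equation (11) then gives

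$$
e^{-2\epsilon}\le\mathcal R\le e^{2\epsilon}\qquad(F_\tau=0)\tag{14}
$$

for every spectrum. This covers errors in $H$ and $\pi_j$, and departures from Eq. (5).

The test can also be made exact for a finite sample. Assign $W=w_a$ to class $a$ events and $W=-w_b$ to class $b$ events. For bounded weights and a fixed $0<\lambda\le1/(2\max|W|)$, form the product over events $\Lambda=\prod_i(1+\lambda W_i)$, a standard device in statistics [14]. For Poisson distributed events,

$$
\langle\Lambda\rangle=\exp\left[\lambda(N_a-N_b)\right].\tag{15}
$$

Without tau neutrinos $\langle\Lambda\rangle=1$. By Markov's inequality, the probability that $\Lambda\ge1/p$ is then at most $p$, whatever the spectrum.

With tau neutrinos, the inequality $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$ gives

$$\langle\ln\Lambda\rangle\ge\lambda(N_a-N_b)-\lambda^2\Big\langle\sum_i W_i^2\Big\rangle .$$

For small enough $\lambda$ this is positive and grows linearly with exposure, while the fluctuations grow as its square root. Any tau neutrino flux above threshold is thus eventually detected.

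### B. Relative Rates

To see the size of the signal we take $k=1+(1-y)^2$ and sharp cuts. For $F_\mu\propto E^{-\gamma}$ and $F_\tau=\rho F_\mu$, Eq. (6) gives $\Phi=F_\mu[1+\rho\,\varphi_\gamma(y)]$, with $\varphi_\gamma$ evaluated in Appendix A. The energy integral in Eq. (11) is proportional to $(yy')^{\gamma-2}$, so

$$
\mathcal R=\frac{1+\rho\langle\varphi_\gamma\rangle_a}{1+\rho\langle\varphi_\gamma\rangle_b}.\tag{16}
$$

The averages are taken with weight $y^{\gamma-2}k(y)\pi_j(y)$. The result is independent of $H$ and $g$. Values are shown in Table I.

**Table I.** The ratio $\mathcal R$ for $\rho=1$, with class $b$ defined by $y<0.5$.

| Flux | Class $a$ | $\langle\varphi\rangle_a$ | $\langle\varphi\rangle_b$ | $\mathcal R$ |
|---|---|---|---|---|
| $E^{-2}$ | $y>0.9$ | 0.560 | 0.099 | 1.42 |
| $E^{-3}$ | $y>0.9$ | 0.450 | 0.065 | 1.36 |
| $E^{-2}$ | $0.75<y<0.9$ | 0.291 | 0.099 | 1.17 |
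| $E^{-3}$ | $0.75<y<0.9$ | 0.202 | 0.065 | 1.13 |

The weights are essential. Without them, and without any tau neutrinos, the ratio of counts with $y>0.9$ and $y<0.5$ above a common hadronic energy is 0.13 for $\gamma=2$ and 0.52 for $\gamma=3$.

A numerical lower bound holds well beyond power laws. Take the classes $y>0.9$ and $y<0.5$, and suppose that for some $0<\rho\le1$

$$
F_\tau(E_\nu)\ge\rho\,F_\mu(E)\,(E_\nu/E)^{-3}\qquad\text{for all }E_\nu\ge E\ge E_{\rm th}.\tag{17}
$$

This is the case if $F_\tau\ge\rho F_\mu$ and $F_\tau$ nowhere falls faster than $E^{-3}$. Since $\Phi$ increases with $y$, Eq. (11) shows that $\mathcal R$ is at least the infimum over $E$ of $\Phi(E,0.9)/\Phi(E,0.5)$.

At each $E$, split $F_\tau$ into the right side of Eq. (17) and a nonnegative remainder. The first part and $F_\mu$ together contribute to $\Phi(E,0.9)$ and $\Phi(E,0.5)$ in the ratio $[1+\rho\varphi_3(0.9)]/[1+\rho\varphi_3(0.5)]$. Here $\varphi_3(0.9)=0.2703$ and $\varphi_3(0.5)=0.0878$. By Eq. (8), the remainder contributes in a ratio above $k(0.5)/k(0.9)>1.23$, which is larger still. Therefore

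$$
\mathcal R\ge\frac{1+0.27\rho}{1+0.088\rho},\tag{18}
$$

and $\mathcal R>1.16$ for $\rho=1$.

We can estimate the statistics required. The relative error of $\mathcal R$ is $\mathcal M^{-1/2}$, where $1/\mathcal M$ is the sum over the two classes of $\sum w^2/(\sum w)^2$. In the Gaussian approximation a $3\sigma$ signal needs $\mathcal M\simeq9/(\mathcal R-1)^2$. This effective number of events is 50–70 for the first two rows of Table I and 300–550 for the last two. Finite resolution and atmospheric neutrinos increase these numbers, but they do not bias Eq. (13).

### C. Reconstruction of the Tau Neutrino Flux

We now return to the general cross section of Eq. (2), with four unrelated fluxes $F_\mu^\pm$ and $F_\tau^\pm$. We assume that the $A_j^\pm(h)$ are known real analytic functions for $h>0$, with $A_0^\pm>0$, and that $h$ and $m$ are measured exactly.

Choose any interval $J=[h_1,h_2]$ of positive hadronic energies. Let $\psi(h)$ vanish outside $J$, and let $G(E)$ be smooth with compact support above $h_2$. Give each event the weight

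$$
W(h,m)=\psi(h)\left[G'(E)+\frac m4\,G''(E)\right].\tag{19}
$$

This form is adapted to the tau decay. One integration by parts gives

$$
\int_0^1dz\,f(z)\,\frac{z\ell}{4}\,G''(h+z\ell)=-\frac13\int_0^1dz\,(1-4z^3)\,G'(h+z\ell).
$$

Since $f(z)-(1-4z^3)/3=1$ and $G(h)=0$ on $J$, we obtain

$$
\int_0^1dz\,f(z)\,W(h,z\ell)=\psi(h)\int_0^1dz\,G'(h+z\ell)=\psi(h)\,\frac{G(h+\ell)}{\ell}.\tag{20}
$$

The right side involves $G$ at the true neutrino energy, although part of that energy is invisible.

Let $\mathcal V$ be the space spanned by the functions $h^iA_j^\pm(h)$, with $j=0,1,2$ and $0\le i\le j+1$. Its dimension is at most 18, and it does not depend on $E_\nu$. We require $\int_J\psi\,v\,dh=0$ for all $v\in\mathcal V$.

A muon neutrino or antineutrino of energy $E_\nu$ contributes to the sum of weights in proportion to

$$
\int_Jdh\,\psi(h)\,K^\pm(h,E_\nu-h)\left[G'(E_\nu)+\frac{E_\nu-h}{4}\,G''(E_\nu)\right].
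$$

By Eq. (2), the factor multiplying $\psi$ lies in $\mathcal V$. The integral therefore vanishes for every $E_\nu$.

For a tau neutrino, Eq. (20) leads instead to the integral of $\psi$ against

$$
\frac{K^\pm}{\ell}=\frac{A_0^\pm(h)}{E_\nu-h}+\frac{A_1^\pm(h)}{E_\nu}+\frac{(E_\nu-h)A_2^\pm(h)}{E_\nu^2}.
$$

The last two terms lie in $\mathcal V$, so only the pole survives. The expected sum of weights is exactly

$$
\Big\langle\sum_iW_i\Big\rangle=\mathcal NB\int dE_\nu\,G(E_\nu)\sum_\pm C^\pm(E_\nu)F_\tau^\pm(E_\nu),\qquad C^\pm(E_\nu)=\int_Jdh\,\frac{\psi(h)A_0^\pm(h)}{E_\nu-h}.\tag{21}
$$

It remains to show that $\psi$ can be chosen with $C^\pm>0$. Fix any $E_*>h_2$. Let $\mathcal U$ be the finite dimensional space spanned by $A_0^+$, $A_0^-$ and the functions $(E_*-h)v(h)$ with $v\in\mathcal V$.

By analyticity, no nonzero member of $\mathcal U$ vanishes throughout $J$, so $\int_Ju_1u_2\,dh$ is an inner product on $\mathcal U$. Evaluation at $h=E_*$ is a linear functional on $\mathcal U$. Hence there is a $\chi\in\mathcal U$ with $\int_J\chi u\,dh=u(E_*)$ for all $u\in\mathcal U$. It is found by inverting a Gram matrix.

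Set $\psi=(E_*-h)\chi$ on $J$. Taking $u=(E_*-h)v$ shows that $\psi$ is orthogonal to $\mathcal V$. Taking $u=A_0^\pm$ gives

$$
C^\pm(E_*)=A_0^\pm(E_*)>0 .\tag{22}
$$

Equations (21) and (22) have two consequences.

First, we may concentrate $G$ near $E_*$. The starting track rate then determines $A_0^+F_\tau^++A_0^-F_\tau^-$ at every $E_*>h_2$ where the fluxes are continuous. No choice of $\nu_\mu$ and $\bar\nu_\mu$ spectra can imitate or hide it. This remains true if $\ln h$ and $\ln m$ have Gaussian errors of fixed width and the total rate is finite. The observed distribution is then a convolution with a kernel whose Fourier transform has no zeros, so it still determines $n$.

Second, $C^\pm$ stay positive in a neighborhood of $E_*$. Any closed, bounded energy range above $h_2$ is covered by finitely many such neighborhoods. Adding the corresponding weights, with $G\ge0$ in each, gives a statistic whose mean is zero for all $\nu_\mu$ and $\bar\nu_\mu$ fluxes. Its mean is positive whenever there is $\nu_\tau$ or $\bar\nu_\tau$ flux in that range.

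The weight is elementary when all the $A_j^\pm$ are constant multiples of one function $H$. Let $t(h)=(2h-h_1-h_2)/(h_2-h_1)$. The Legendre polynomial $P_4$ is orthogonal to all cubics, so we may take $\psi=P_4(t)/H$. Neumann's integral for the Legendre function $Q_4$ then gives

$$
C^\pm(E_\nu)=2\,\frac{A_0^\pm}{H}\,Q_4\big(t(E_\nu)\big)>0\qquad\text{for all }E_\nu>h_2 .\tag{23}
$$

These weights change sign, and their variance grows rapidly as $J$ or the support of $G$ shrinks. Equation (21) settles what the data determine, but Eq. (13) is the more practical test.

### D. Other Backgrounds

Charm decay in a $\nu_e$ or neutral-current shower can produce a soft muon [9], which would enter class $a$. An upper cut on $y$, as in the last two rows of Table I, reduces this background and preserves Eq. (13).

Such backgrounds can be cancelled exactly if they are scale invariant. Consider $q$ background fluxes $F_i$ and $q+1$ event classes, which may include showers. Suppose that a weight $U_j/H$, evaluated at the measured shower energy of class $j$ events, has mean

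$$
\sum_i\int dE_\nu\,F_i(E_\nu)\,e_i(E_\nu)\,(\mathcal K_{ij}U_j)(E_\nu),\qquad(\mathcal K_{ij}U)(E_\nu)=\int du\,\kappa_{ij}(u)\,U(uE_\nu),\tag{24}
$$

for some functions $e_i$ and kernels $\kappa_{ij}$. This form holds for $\nu_e$ if the cross sections are power laws and the misidentification probabilities depend only on energy ratios. It holds for the difference $F_\mu^+-F_\mu^-$ if the $F_3$ term is a power of $h$ times $H$.

The operators $\mathcal K_{ij}$ are convolutions in $\ln E_\nu$, so they commute. Let $\mathcal C_j$ be the determinant of the $q\times(q+1)$ array $\mathcal K_{ij}$ with column $j$ removed, and take $U_j=(-1)^j\mathcal C_j\,g$. Then $\sum_j\mathcal K_{ij}U_j$ is, up to sign, a determinant with a repeated row acting on $g$, and so it vanishes for each $i$.

All $q$ backgrounds thus cancel for arbitrary spectra. For $q=1$ this reproduces Eq. (10). For $q>1$ we have not proved that the $\nu_\tau$ signal has a definite sign.

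## V. DISCUSSION

We have shown that a comparison of showers and muons can signal $\nu_\tau$ appearance for every flux, provided that the two are measured in the same event. The factor $R\gtrsim2.4$ of Ref. [5] was found for seven spectra and one source composition. Equation (13) requires neither a spectrum nor a source composition, and electron neutrinos do not enter it at the lepton vertex. Equation (21) goes further and gives the $\nu_\tau$ flux as a function of energy, without the common spectral shape assumed in Refs. [3,4,10].

The gain is in the assumptions, and we do not claim a higher significance than that of the double shower searches [2]. The effect is smaller than the change in $R$, because only 17% of taus decay to muons. Large samples, such as those expected from the next generation of telescopes, will be needed.

The two results rest on different idealizations. Equation (13) allows for resolution but uses the factorized cross section, with departures bounded by Eq. (14). Equation (21) allows general structure functions, but its explicit weights assume exact energies. Both need a calibrated ratio of the muon and hadronic energy scales. Our numbers come from closed-form integrals, and we have made no detector simulation.

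Finally, the test detects tau neutrinos of any origin. The small prompt atmospheric $\nu_\tau$ flux [5,10] must be subtracted before a signal is attributed to oscillations. Since no assumption is made about direction, the same weights apply to a point source and to neutrinos that have crossed the Earth's core.

## APPENDIX A: TAU DECAY DISTRIBUTION AND POWER LAW RATES

For a relativistic $\tau^-$ of polarization $P$, the distribution in $z=m/\ell$ is [15]

$$
f(z)=\tfrac53-3z^2+\tfrac43z^3+P\left(\tfrac13-3z^2+\tfrac83z^3\right).\tag{A1}
$$

Charged-current production gives $P=-1$, which yields Eq. (4). By CP invariance the same $f$ applies to $\tau^+$. The derivative $f'$ is linear in $P$ and nonpositive at $P=\pm1$. Equation (13) therefore holds for any fixed polarization.

For power laws, take $k=1+(1-y)^2$, set $x=(1-y)/y$, and define

$$
I_n(y)=\int_0^ydt\,\frac{t^{\gamma-2+n}\,k(t)}{(1-t)^n}=\int_{1-y}^1du\,\frac{(1-u)^{\gamma-2+n}(1+u^2)}{u^n}.\tag{A2}
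$$

Substituting $t=h/E_\nu$ in Eq. (6) gives

$$
\varphi_\gamma(y)=\frac{4B}{3}\,\frac{I_1-x^3I_4}{y^\gamma\,k(y)}.\tag{A3}
$$

The averages in Eq. (16) follow from

$$
\int_0^ydt\,t^{\gamma-2}k(t)\,\varphi_\gamma(t)=B\left(I_0-\tfrac43xI_1+\tfrac13x^4I_4\right),\tag{A4}
$$

which is checked by differentiation. At $y=1$ the right side is $BI_0(1)$, with $I_0(1)=4/3$ for $\gamma=2$ and $7/12$ for $\gamma=3$. For integer $\gamma$ the last integrand in Eq. (A2) is a finite sum of powers of $u$. The values we use are listed in Table II.

**Table II.** The integrals of Eq. (A2).

| $\gamma$ | $y$ | $I_0$ | $I_1$ | $I_4$ |
|---|---|---|---|---|
| 2 | 0.5 | 0.79167 | 0.27648 | 0.07982 |
| 2 | 0.75 | 1.07813 | 0.77692 | 4.6128 |
| 2 | 0.9 | 1.23300 | 1.56459 | 184.23 |
| 3 | 0.5 | 0.18229 | 0.09419 | 0.03508 |
| 3 | 0.75 | 0.36035 | 0.41657 | 3.1909 |
| 3 | 0.9 | 0.48803 | 1.07656 | 159.43 |

## APPENDIX B: ENERGY RESOLUTION

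Let the measured energies be $he^\alpha$ and $me^\beta$, where $\alpha$ and $\beta$ are independent Gaussian variables with densities $p_h$ and $p_m$. Define the classes by disjoint intervals $J_a<J_b$ of the measured $\ln(m/h)$. With $X=\ln[(1-y)/y]$, the probability of class $j$ at given $\alpha$ is $\Pi_j(X-\alpha)$, where $\Pi_j(X)=\int_{J_j}p_m(u-X)\,du$.

For $u<u'$ and $X_1<X_2$, a Gaussian satisfies $p_m(u-X_1)p_m(u'-X_2)>p_m(u-X_2)p_m(u'-X_1)$. Integrating over $u\in J_a$ and $u'\in J_b$ gives

$$
\Pi_a(X_1)\Pi_b(X_2)>\Pi_a(X_2)\Pi_b(X_1).\tag{B1}
$$

When $h$ is measured exactly, this is Eq. (9).

To include the error in $h$, we take $H\propto h^{-\delta}$ and define $\tilde p(\alpha)=p_h(\alpha)e^{\delta\alpha}$, which is again Gaussian. In terms of the measured hadronic energy $\hat h$, we replace Eq. (10) by

$$
w_a(\hat h)=\frac1{H(\hat h)}\int dy'\,d\alpha'\,k(y')\,\tilde p(\alpha')\,\Pi_b(X'-\alpha')\,g(y'e^{\alpha'}\hat h),\tag{B2}
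$$

and likewise for $w_b$. Since $H(h)/H(\hat h)=e^{\delta\alpha}$, Eq. (11) holds with $\pi_a(y)\pi_b(y')g(yy'E)$ replaced by

$$
\Gamma(y,y')=\int d\alpha\,d\alpha'\,\tilde p(\alpha)\tilde p(\alpha')\,\Pi_a(X-\alpha)\,\Pi_b(X'-\alpha')\,g(yy'Ee^{\alpha+\alpha'}).\tag{B3}
$$

The muon neutrino flux cancels as before. For the sign of the $\nu_\tau$ term, we must show that $\Gamma(y,y')>\Gamma(y',y)$ when $y>y'$.

Introduce

$$s=\alpha+\alpha',\qquad \Delta=\tfrac12(X'-X)>0,\qquad Y=\tfrac12(X+X'-s),\qquad v=\Delta+\alpha-\tfrac s2 .$$

The function $T_s(d)=\tilde p(s/2+d)\,\tilde p(s/2-d)$ is even and strictly decreasing in $|d|$. In these variables,

$$
\Gamma(y,y')=\int ds\,g(yy'Ee^s)\int_{-\infty}^\infty dv\,T_s(v-\Delta)\,\Pi_a(Y-v)\,\Pi_b(Y+v).
$$

Exchanging $y$ and $y'$ only reverses the sign of $\Delta$. Folding the integral onto $v>0$, we find

$$
\begin{aligned}
\Gamma(y,y')-\Gamma(y',y)=\int ds\,g(yy'Ee^s)\int_0^\infty dv\,&\left[T_s(v-\Delta)-T_s(v+\Delta)\right]\\
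\times&\left[\Pi_a(Y-v)\Pi_b(Y+v)-\Pi_a(Y+v)\Pi_b(Y-v)\right].
\end{aligned}\tag{B4}
$$

The first bracket is positive because $|v-\Delta|<v+\Delta$, and the second is positive by Eq. (B1). This proves Eq. (13) with errors of any width in both energies. The Gaussian tails remove the sharp threshold, so here $E_{\rm th}=0$.
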